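# Mean-field limits on graphops: atoms and the sharp degree condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-population limit of Kuramoto-type systems with independent random data on symmetric networks that converge to a graphop in the action sense. The only assumption on the networks is an Osgood condition on the degree distribution of the limit. The graphop Vlasov equation conjectured by Kuehn is correct, for all couplings and data, if and only if the fibre measures of the graphop have no atoms. In general the limit is a hybrid system, in which the atoms act microscopically and the rest acts as a mean field. The Osgood condition is sharp. Every degree distribution that violates it is realised by an integrable graphon for which the Vlasov equation has several solutions and the mean-field limit fails.

## 1. Introduction

Consider the oscillator network

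$$\dot u_i=\omega_i+\sum_{j=1}^N a_{ij}D(u_j-u_i).$$

Suppose the matrices $A_N=(a_{ij})$ converge to a graphop $A$ in the action sense of Backhausz and Szegedy [BS]. Kuehn [K] conjectured that the limit is described by

$$\partial_t\rho+\partial_u\Big(\rho\,\Big[\omega+\iint D(\tilde u-u)\,(A\rho)(t,\tilde u,\tilde\omega,x)\,d\tilde u\,d\tilde\omega\Big]\Big)=0,\tag{1}$$

where $\rho(t,\cdot,\cdot,x)$ is the law of phase and frequency at the vertex $x$.

### Previous results

* Gkogkas and Kuehn [GK, Theorem 5.1 of the arXiv version] derive (1), building on the graphon case [KM]. They assume that the vertex space is a compact abelian group, that the degrees are at most 1, that $A$ preserves continuity, and that the initial density is continuous in $x$. Their networks are built from $A$ by mollifying and then discretising, and the limits are taken one after another. They ask for extensions to general vertex spaces and to $(p,q)$-bounded graphops.
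* Kuehn and Xu [KX] remove the group structure. They treat bounded continuous digraph measures and networks constructed from them. See [KP] for systems with noise.
* Jabin, Poyato and Soler [JPS] treat arbitrary matrices with bounded absolute row and column sums and $\max|a_{ij}|\to0$. Along a subsequence they obtain a Vlasov equation on some extended graphon. They suggest that a bounded $p$-th moment of the degrees, for some $p>1$, could replace the uniform bound.
* On sparse graphs with weights of order one, the limit is the particle system on the local weak limit [ORS, LRW].
* Sclosa and Tanzi [ST] consider action convergent matrices with absolute row sums at most 1. They show that the set of trajectory statistics, taken over all initial states, converges. Their main theorems describe the possible behaviours, but not the one selected by independent random data.

### What is new

1. Theorem 1 identifies the limit along every action convergent sequence whose limit satisfies the degree condition (O) below. It needs no continuity, no uniform degree bound and no smallness of the weights. Sparse, intermediate and dense interactions may be present together. It also determines exactly which of these graphops satisfy Kuehn's conjecture.
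2. Theorem 2 extends the theorem of [GK] to arbitrary atomless standard vertex spaces, measurable data, unbounded degrees and simultaneous limits, with exponential concentration.
3. Theorem 3 shows that (O) is the optimal condition on the degree distribution. In particular, the extension to general $(p,q)$-bounded graphops proposed in [GK] is false. On the circle, so is the moment relaxation suggested in [JPS].

As in [GK], our weights are symmetric and nonnegative. We do not treat the directed or signed weights allowed in some of the papers above.

## 2. Setting and results

### Graphops

Let $(\Omega,m)$ be an atomless standard Borel probability space. By the representation theorem of [BS], a *graphop* is an operator

$$Af(x)=\int f\,d\nu_x$$

such that $m(dx)\nu_x(dy)$ is a finite symmetric measure. Its degree $d(x)=\nu_x(\Omega)$ is integrable, and we take it finite everywhere. We call $A$ *diffuse* if $\nu_x$ has no atoms for almost every $x$.

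A *network* is a symmetric nonnegative matrix $A_N=(a_{ij})$. It is viewed as an operator on $[N]=\{1,\dots,N\}$ with the uniform measure, and its degrees are $d_N(i)=\sum_j a_{ij}$. The size $N$ runs through an infinite set of integers.

The *$k$-profile* of an operator $A$ is the set of joint laws of $(f_1,\dots,f_k,Af_1,\dots,Af_k)$ with $|f_j|\le1$. *Action convergence* $A_N\to A$ means that, for each $k$, the $k$-profiles converge in the Hausdorff distance induced by the Lévy–Prokhorov metric.

Let $d^*$ be the nonincreasing rearrangement of $d$, and put $\Theta(s)=\int_0^s d^*$. Our degree condition is

$$\int_0^1\frac{ds}{\Theta(s)}=\infty.\tag{O}$$

It holds whenever $d$ has an exponential moment. If $m(d>r)=\exp(-r/(\log r)^\gamma)$ for large $r$, it holds exactly when $\gamma\le1$.

### Dynamics

Fix $T>0$ and let $\mathcal C=C([0,T];\mathbb R^\ell)$. Put

$$\varrho_t(u,v)=1\wedge\sup_{s\le t}|u(s)-v(s)|,\qquad \varrho=\varrho_T.$$

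Let $\mathcal W$ be the Wasserstein distance with cost $\varrho$. Let $K:\mathbb R^\ell\times\mathbb R^\ell\to\mathbb R^\ell$ be bounded and Lipschitz, and choose $L$ such that

$$|K|\le L,\qquad |K(u,v)-K(u',v')|\le L\big(1\wedge|u-u'|+1\wedge|v-v'|\big).$$

Following Tanaka's pathwise approach [T], we study

$$u_i(t)=\xi_i(t)+\sum_j a_{ij}\int_0^tK(u_i(s),u_j(s))\,ds.\tag{2}$$

The *inputs* $\xi_i$ are independent random elements of $\mathcal C$, with laws $\lambda_i^N$. The Kuramoto model corresponds to $K(u,v)=D(v-u)$ and $\xi_i(t)=u_i(0)+\omega_it$. Additive noise may be included in $\xi_i$.

Let $(\lambda_x)_{x\in\Omega}$ be a Borel family of laws on $\mathcal C$, and let $\xi_x\sim\lambda_x$ be independent. The *Vlasov system* is

$$u_x(t)=\xi_x(t)+\int_0^t\!\iint K(u_x(s),v(s))\,\mu_y(dv)\,\nu_x(dy)\,ds,\qquad \mu_x=\operatorname{Law}(u_x).\tag{V}$$

For the Kuramoto model this is the characteristic form of (1). For each $x$ the velocity field is Lipschitz in $u$. Hence probability-valued weak solutions of (1) correspond exactly to solutions of (V).

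To define the general limit, put

$$a(x,y)=\min\{\nu_x(\{y\}),\nu_y(\{x\})\},\qquad \nu_x^c=\nu_x-\sum_y a(x,y)\delta_y.$$

The *hybrid system* is

$$u_x(t)=\xi_x(t)+\int_0^t\Big[\sum_y a(x,y)K(u_x(s),u_y(s))+\iint K(u_x(s),v(s))\,\mu_y(dv)\,\nu_x^c(dy)\Big]ds,\tag{H}$$

again with $\mu_x=\operatorname{Law}(u_x)$.

Solutions are understood as follows. Let $[x]$ be the countable component of $x$ in the Borel graph $\{a>0\}$. By the Feldman–Moore theorem [FM], these components are the orbits of a countable group $\Gamma$ of Borel bijections. A *field* is a family

$$u_x=\Phi\big(x,(\xi_{gx})_{g\in\Gamma}\big)$$

with $\Phi$ Borel. A solution is a field that satisfies the equation almost surely for almost every $x$. System (V) fits the same scheme, with $a$ replaced by $0$.

### Labellings

A *labelling* is a sequence of Borel maps $p_N:\Omega\to[N]$ whose cells $\Omega_i=p_N^{-1}(i)$ have measure $1/N$. We identify functions on $[N]$ with step functions on $\Omega$, and write $\Pi_N$ for averaging over cells.

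* A sequence of partitions is *fine* if its averaging operators converge strongly to the identity in $L^1$.
* A labelling is *compatible* if it is fine and $A_N\Pi_Nf\to Af$ in measure for every bounded $f$.
* The *inputs converge* if $\int\mathcal W(\lambda^N_{p_N(x)},\lambda_x)\,dm\to0$.

We say that $Y_N\to y$ *exponentially* if, for every $\varepsilon>0$, there is $c>0$ with $\mathbb P(|Y_N-y|>\varepsilon)\le e^{-cN}$ for large $N$. This implies almost sure convergence.

### Results

**Theorem 1.** *Let $A_N\to A$ in the action sense, and let $A$ satisfy (O).*

*(a) Compatible labellings exist, $\nu_x^c$ is atomless for almost every $x$, and (H) has a unique solution.*

*(b) For every compatible labelling and all convergent inputs, the laws $\mu_x$ of this solution satisfy*

$$\int\mathcal W\big(\operatorname{Law}(u_{p_N(x)}),\mu_x\big)\,dm\to0.\tag{3}$$

*For every bounded Borel $\varphi:\Omega\times\mathcal C\to\mathbb R$ that is 1-Lipschitz in its second variable,*

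$$\int\varphi(x,u_{p_N(x)})\,dm\to\iint\varphi(x,v)\,\mu_x(dv)\,dm\quad\text{exponentially}.\tag{4}$$

*In particular, for i.i.d. inputs with a fixed law, $\frac1N\sum_i\delta_{u_i}\to\int\mu_x\,dm$ weakly, almost surely.*

*(c) If $A$ is diffuse, then (H) is (V), so Kuehn's conjecture holds. If $A$ is not diffuse, the conjecture fails. More precisely, for $D=\cos$, $\omega_i=0$ and i.i.d. phases with a suitable smooth density, (1) gives the wrong limiting phase distribution at all small $t>0$.*

The mollified networks of [GK] need not be action convergent to $A$. They are covered by the next result.

**Theorem 2.** *Let $A$ satisfy (O). Then (V) has a unique solution, with laws $\mu_x$. Suppose that the networks $A_N$ have a compatible labelling and uniformly integrable degrees, that the inputs converge, and that*

$$\max_j a_{p_N(x)j}\to0\quad\text{in measure}.\tag{5}$$

*Group the cells into blocks of at least $M_N\to\infty$ cells, so that the partitions into blocks are fine. Let $\hat\mu^N_x$ be the empirical measure of the paths $u_i$ in the block containing $x$. Then*

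$$\int\mathcal W(\hat\mu^N_x,\mu_x)\,dm\to0\quad\text{exponentially}.$$

In [GK] there are $n$ blocks of $M$ cells, and $A_N=\Pi_NS_kAS_k\Pi_N$. Here $S_k$ is convolution with a summability kernel, and fineness of the partitions is implicit. The degrees are at most 1, and $S_k\to I$ strongly in $L^1$. So Theorem 2 applies whenever $k,n,M\to\infty$ and the kernel of $S_kAS_k$ has supremum $o(nM)$.

**Theorem 3.** *Let $d:(0,1]\to[0,\infty)$ be nonincreasing and integrable, and suppose that (O) fails. Consider the Kuramoto model with $D=\sin$, $\omega_i=0$ and i.i.d. uniform initial phases. There is a symmetric kernel $W\ge0$ in $L^1((0,1]^2)$, with degree function exactly $d$, such that the following hold.*

*(a) System (V), and hence (1), has more than one solution.*

*(b) There are networks $A_N$ converging to $W$, both in the action sense and in $L^1$ as kernels, with $\max a_{ij}\le N^{-1+o(1)}$ and*

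$$\frac1N\sum_i\Psi(d_N(i))\le\int\Psi(5d+1)\quad\text{for all convex increasing }\Psi.$$

*For these networks and every $t>0$, there is $c(t)>0$ such that*

$$\mathbb P\Big(\Big|\frac1N\sum_j e^{\mathrm iu_j(t)}\Big|\ge c(t)\Big)\to1.$$

*The empirical phase distribution at time $t$ has no deterministic limit along any subsequence.*

For example, take $d(x)=\log^2(1/x)$. Every moment of the degrees is then bounded uniformly in $N$. Also $\|A\|_{p\to1}\le\|d\|_{p/(p-1)}<\infty$ for every $p>1$. This gives the two negative answers announced above.

## 3. Well-posedness, stability and concentration

The function $\Theta$ is continuous, concave and nondecreasing, with $\Theta(0)=0$. The rearrangement inequality gives

$$\int d\cdot f\,dm\le\Theta\Big(\int f\,dm\Big)\qquad(0\le f\le1).\tag{6}$$

As in Yudovich's uniqueness argument for the Euler equations, we combine this with Osgood's lemma. Under (O), that lemma says that every measurable $e:[0,T]\to[0,1]$ satisfying

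$$e(t)\le2L\int_0^t\Theta(e(s))\,ds\tag{7}$$

vanishes identically.

For fields, put $\mathbf e_t(u,v)=\int\mathbb E\varrho_t(u_x,v_x)\,dm$. Let $\mathcal Fu$ denote the right side of (H), or of (V). It is again a field. With $f_s(x)=\mathbb E\varrho_s(u_x,v_x)$, we have

$$\mathbb E\varrho_t((\mathcal Fu)_x,(\mathcal Fv)_x)\le L\int_0^t\!\int\big(f_s(x)+f_s(y)\big)\,\nu_x(dy)\,ds.$$

Symmetry and (6) therefore give

$$\mathbf e_t(\mathcal Fu,\mathcal Fv)\le2L\int_0^t\Theta(\mathbf e_s(u,v))\,ds.\tag{8}$$

The same notation and estimate apply to (2), with $\Theta_N(s)=\int_0^s d_N^*$. In both settings the Picard iterates are $u^0=\xi$ and $u^{k+1}=\mathcal Fu^k$.

**Lemma 4.** *Under (O), each of (H) and (V) has a unique solution $u$, and $\mathbf e_T(u^k,u)\to0$.*

*Proof.* By (8) and Fatou's lemma, $e(t)=\limsup_{k,l\to\infty}\mathbf e_t(u^k,u^l)$ satisfies (7). Hence it vanishes. The maps $\Phi$ defining the iterates are thus Cauchy in probability on $\Omega\times\mathcal C^\Gamma$. Their limit defines a field, which is a fixed point by (8). Uniqueness also follows from (8) and (7). ∎

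**Lemma 5.** *Assume (O), and suppose that $d_N$ is uniformly integrable and converges in law to $d$.*

*(a) Let $u,\tilde u$ solve (2) with arbitrary, possibly dependent, inputs $\xi,\tilde\xi$. If $\mathbf e_T(\xi,\tilde\xi)\to0$ as $N\to\infty$, then $\mathbf e_T(u,\tilde u)\to0$.*

*(b) The Picard iterates of (2) satisfy $\lim_k\limsup_N\mathbf e_T(u^k,u)=0$.*

*(c) Let $F_N:\mathcal C^N\to\mathbb R$ be 1-Lipschitz for the metric $\frac1N\sum_i\varrho(u_i,v_i)$. For independent inputs, $F_N(u)-\mathbb EF_N(u)\to0$ exponentially.*

*Proof.* The hypotheses give $d_N^*\to d^*$ in $L^1$, so $\Theta_N\to\Theta$ uniformly. By (8) and Fatou's lemma, both

$$\limsup_N\mathbf e_t(u,\tilde u)\qquad\text{and}\qquad\limsup_k\limsup_N\mathbf e_t(u^k,u)$$

satisfy (7). This proves (a) and (b).

Now fix $\varepsilon>0$. By (a), applied to deterministic inputs, there is $\eta>0$ with the following property for large $N$: changing at most $\eta N$ inputs changes $F_N(u)$ by at most $\varepsilon$.

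Under a product measure, two sets $G,G'$ at Hamming distance at least $\eta N$ satisfy $\mathbb P(G)\mathbb P(G')\le e^{-\eta^2N}$. This follows from the bounded differences inequality [M], applied to the distance from $G$. Hence $F_N(u)$ lies within $\varepsilon$ of its median, except with probability at most $4e^{-\eta^2N}$. Since $F_N$ has oscillation at most 1, its mean lies within $\varepsilon+o(1)$ of the median. ∎

## 4. Proof of Theorem 2

Well-posedness is Lemma 4. Compatibility and uniform integrability give $A_N\Pi_Nf\to Af$ in $L^1$ for bounded $f$. In particular $d_N\to d$ in $L^1$, so Lemma 5 applies. We use Sznitman's coupling [Sz].

Put $g_{z,s}(y)=\int K(z,v(s))\,\mu_y(dv)$. Independently for each $i$, choose $X_i$ uniformly in $\Omega_i$. Given $X_i$, couple $\xi_i\sim\lambda_i^N$ optimally with $\bar\xi_i\sim\lambda_{X_i}$, and solve

$$\bar u_i(t)=\bar\xi_i(t)+\int_0^t(Ag_{\bar u_i(s),s})(X_i)\,ds.$$

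The paths $\bar u_i$ are independent, with laws $N\int_{\Omega_i}\mu_x\,dm$. We show that the residual

$$R_i(s)=\sum_j a_{ij}K(\bar u_i(s),\bar u_j(s))-(Ag_{\bar u_i(s),s})(X_i)$$

is small on average.

Condition on $\bar u_i$ and centre the terms with $j\ne i$. Bounding their variance, and treating $j=i$ separately, gives

$$\frac1N\sum_i\mathbb E|R_i(s)|\le\frac{3L}N\sum_i\Big(\sum_j a_{ij}^2\Big)^{1/2}+\iint\big|(A_N\Pi_N-A)g_{v(s),s}\big|(x)\,\mu_x(dv)\,dm.$$

In the first term,

$$\Big(\sum_j a_{ij}^2\Big)^{1/2}\le\big(d_N(i)\max_j a_{ij}\big)^{1/2}\le d_N(i).$$

So this term tends to zero, by (5) and uniform integrability.

For the second term, the function $z\mapsto(A_N\Pi_N-A)g_{z,s}(x)$ is bounded and Lipschitz, with both constants at most $L(d_N+d)(x)$. For each fixed $z$ it tends to zero in $L^1(m)$. Approximate $v(s)$, in probability under $\mu_x(dv)m(dx)$, by a finitely valued function. Uniform integrability of $d_N+d$ makes the resulting error small uniformly in $N$. Hence the second term also tends to zero.

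The paths $\bar u_i$ solve (2) with inputs $\bar\xi_i-\int_0^\cdot R_i$. Dominated convergence in $s$ and Lemma 5(a) give $\mathbf e_T(u,\bar u)\to0$.

Let $\bar\mu^N_x$ be the average of $\mu_y$ over the block containing $x$. Approximating $y\mapsto\mu_y$ by finitely valued maps and using fineness gives

$$\int\mathcal W(\bar\mu^N_x,\mu_x)\,dm\to0.$$

Next, partition $\mathcal C$ into $C_0,\dots,C_J$, where $\int\mu_x(C_0)\,dm\le\varepsilon$ and the other sets have diameter at most $\varepsilon$. For any probability measures $\alpha,\alpha'$,

$$\mathcal W(\alpha,\alpha')\le\varepsilon+\alpha'(C_0)+\sum_{j=0}^J|\alpha(C_j)-\alpha'(C_j)|.$$

By independence, the block empirical measures of the $\bar u_i$ are therefore at mean distance at most $2\varepsilon+(J+1)M_N^{-1/2}$ from $\bar\mu_x^N$, after integration over $x$.

Thus $\mathbb E\int\mathcal W(\hat\mu^N_x,\mu_x)\,dm\to0$. Lemma 5(c) completes the proof. ∎

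## 5. What action convergence preserves

Throughout this section $A_N\to A$ in the action sense. The main point is that action convergence determines when two random walks meet.

**Lemma 6 (trimming).** *There are sets $Z_N\subset[N]$ with*

$$|Z_N|=o(N),\qquad\sum_{i\notin Z_N,\,j\in Z_N}a_{ij}=o(N),\tag{9}$$

*such that setting their rows and columns to zero gives networks $\tilde A_N$ with uniformly integrable degrees. These networks action converge to $A$ and have the same compatible labellings as $A_N$.*

*Proof.* Suppose $f_N:[N]\to[-1,1]$ tends in probability to a constant $c$. Action convergence gives functions $g_N$ on $\Omega$ such that the laws of $(g_N,Ag_N)$ and $(f_N,A_Nf_N)$ are at distance $o(1)$. Then $g_N\to c$ in measure, so

$$\|Ag_N-cd\|_1\le\int d\,|g_N-c|\,dm\to0.$$

Hence $A_Nf_N\to cd$ in law. In particular, $d_N\to d$ in law.

Choose $R_N\to\infty$ so slowly that the mean of $d_N1_{\{d_N\le R_N\}}$ tends to $\int d\,dm$. These truncated variables also converge in law to $d$, so they are uniformly integrable.

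Let $Z_N=\{d_N>R_N\}$. Then $|Z_N|=o(N)$, and the first paragraph gives $A_N1_{Z_N}\to0$ in probability. Outside $Z_N$ this function is bounded by the truncated degree, which proves (9).

Finally, $|A_Nf-\tilde A_Nf|\le A_N1_{Z_N}$ outside $Z_N$ whenever $|f|\le1$. This gives the last assertion. ∎

For the rest of this section we assume that the degrees $d_N$ are uniformly integrable.

**Lemma 7.** *A compatible labelling exists.*

*Proof.* Let $(f_j)$ be $L^1$-dense among the functions bounded by 1. Fix $k$. There are functions $f_j^N:[N]\to[-1,1]$ such that $F_N=(f_j^N,A_Nf_j^N)_{j\le k}$ converges in law to $F=(f_j,Af_j)_{j\le k}$.

Choose a finitely valued $F'$ that is within $1/k$ of $F$ outside a set of measure $1/k$. For large $N$, Strassen's theorem couples a uniform $i\in[N]$ with $F'$ so that $|F_N(i)-F'|\le2/k$ with probability at least $1-2/k$. Since $m$ is atomless, we can realise this coupling by cutting up the level sets of $F'$. This defines $p_N$.

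Let $k\to\infty$ slowly with $N$. Then $f_j^N\to f_j$ and $A_Nf_j^N\to Af_j$ in measure for every $j$. The first convergence implies fineness, because

$$\|\Pi_Nf_j-f_j\|_1\le2\|f_j^N-f_j\|_1.$$

The second implies compatibility, by density, uniform integrability and the bound $\|A_Ng\|_1\le\int d_N|g|\,dm$. ∎

Fix any compatible labelling. Introduce the Markov kernels

$$P(x,\cdot)=\frac{\delta_x+\nu_x}{1+d(x)},\qquad P_N(i,j)=\frac{\delta_{ij}+a_{ij}}{1+d_N(i)}.$$

The measure $(1+d)m$ is invariant for $P$. Thus

$$\int P^jf\,dm\le\int(1+d)f\,dm\qquad(f\ge0),\tag{10}$$

and likewise for $P_N$. For uniformly bounded functions $f_N$ on $[N]$, compatibility and uniform integrability give

$$f_N\to f\text{ in measure}\quad\Longrightarrow\quad P_Nf_N\to Pf\text{ in measure}.\tag{11}$$

We also use a consequence of fineness. Every finite Borel colouring of $\Omega$ agrees, outside a set of measure $o(1)$, with a colouring of $[N]$: take the majority colour in each cell.

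Define the collision probabilities

$$Q_{kl}(x)=\sum_yP^k(x,\{y\})\,P^l(x,\{y\}),\qquad k,l\ge0,$$

and define $Q^N_{kl}$ in the same way from $P_N$.

**Lemma 8 (collisions).** *$Q^N_{kl}\to Q_{kl}$ in $L^1(m)$.*

*Proof.* For every finite partition $\mathcal S$,

$$Q_{kl}\le\sum_{S\in\mathcal S}(P^k1_S)(P^l1_S).\tag{12}$$

The right side decreases pointwise to $Q_{kl}$ along refining partitions that separate points. Approximate $\mathcal S$ by partitions of $[N]$, apply (12) on $[N]$, and use (11). Then refine $\mathcal S$. This gives $(Q_{kl}^N-Q_{kl})_+\to0$ in $L^1$.

It remains to prove

$$\int Q_{kl}\,dm\le\liminf_N\int Q^N_{kl}\,dm.\tag{13}$$

Colour $[N]$ independently and uniformly with $R$ colours. Two distinct vertices get the same colour with probability $1/R$. So some colouring, with classes $S_c^N$, satisfies

$$\int\sum_c h_{c,k}h_{c,l}\,dm\le\int Q^N_{kl}\,dm+\frac1R,\qquad\text{where }h_{c,j}=P_N^j1_{S_c^N}.$$

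Put $h_*=1$. Then

$$(1+A_Nh_*)\,h_{c,j+1}=h_{c,j}+A_Nh_{c,j}.\tag{14}$$

Let $h$ be the tuple consisting of $h_*$ and all $h_{c,j}$ with $j\le\max(k,l)$. Action convergence gives a tuple $g$ on $\Omega$, depending on $N$, such that the laws of $(g,Ag)$ and $(h,A_Nh)$ are at distance $o(1)$. These laws are tight. So continuous relations satisfied by $(h,A_Nh)$ hold for $(g,Ag)$ up to errors that tend to zero in measure. A similar transfer of relations is used in [ST].

In particular:

* $g_*\to1$, and hence $Ag_*\to d$;
* $g_{c,0}-1_{S_c}\to0$ for some partitions $(S_c)$ of $\Omega$, depending on $N$;
* by (14), $g_{c,j+1}-Pg_{c,j}\to0$.

Induction and (10) give $g_{c,j}-P^j1_{S_c}\to0$ in measure. Applying (12) to $(S_c)$, we obtain

$$\int Q_{kl}\,dm\le\int\sum_c g_{c,k}g_{c,l}\,dm+o(1)\le\int Q^N_{kl}\,dm+\frac1R+o(1).$$

Letting $R\to\infty$ proves (13). ∎

Let $\mathsf T$ be a finite tree with root $o$. In the *tree walk* $(X_v)_{v\in\mathsf T}$ started at $x$, the root is placed at $x$. Each child of $v$ is then placed independently with law $P(X_v,\cdot)$. Define $(X_v^N)$ in the same way from $P_N$, started at $p_N(x)$. In the next lemma, probabilities are also averaged over $x\sim m$.

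**Lemma 9.** *Suppose the inputs converge. The two tree walks can be coupled, conditionally on $x$, so that:*

*(i) with probability tending to one, $X_v=X_w\iff X_v^N=X_w^N$ for all $v,w$;*

*(ii) $d_N(X_v^N)-d(X_v)\to0$ and $\mathcal W(\lambda^N_{X_v^N},\lambda_{X_v})\to0$ in probability for all $v$.*

*Proof.* The marks $\chi=(d,\lambda)$ and $\chi_N=(d_N,\lambda^N)$ take values in a separable metric space, and $\chi_N\to\chi$ in measure.

Fix $\varepsilon>0$. Choose a finite colouring $c$ of $\Omega$ with two properties:

* the marks in each class other than colour $0$ have diameter at most $\varepsilon$;
* with probability at least $1-\varepsilon$, the walk avoids colour $0$ and its distinct positions have distinct colours.

Let $c_N$ be colourings of $[N]$ that agree with $c$ outside sets of measure $o(1)$.

Given $x$, the probability of a prescribed vector of colours is computed from indicators by taking products and applying $P$, from the leaves to the root. By (11), these probabilities converge in $L^1(m)$. We can therefore couple the walks so that their colour vectors agree with probability $1-o(1)$.

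All but $o(N)$ vertices of nonzero colour have marks within $\varepsilon$ of the marks of the corresponding class in $\Omega$. By (10) and uniform integrability, $X^N$ avoids the exceptional vertices with probability $1-o(1)$. So the marks along the two walks differ by at most $2\varepsilon$, except with probability $\varepsilon+o(1)$.

Equal positions have equal colours. Hence

$$\mathbb P(X_v^N=X_w^N,\ X_v\ne X_w)\le\varepsilon+o(1).$$

On the other hand, $\mathbb P(X_v=X_w)=\int P^jQ_{kl}\,dm$. Here $j$ is the depth of the last common ancestor of $v$ and $w$, and $k,l$ are their distances from it. Lemma 8 and (11) give

$$\mathbb P(X_v^N=X_w^N)\to\mathbb P(X_v=X_w).$$

It follows that $\mathbb P(X_v=X_w,\ X_v^N\ne X_w^N)\le\varepsilon+o(1)$ as well. Now let $\varepsilon\to0$ slowly with $N$. ∎

**Lemma 10.** *For almost every $x$, the measure $\nu_x^c$ is atomless.*

*Proof.* Consider the tree walk with root $X$, children $Y,Y_1,Y_2$ of $X$, and children $X_1,X_2$ of $Y$. By conditional independence,

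$$\mathbb E\prod_{j=1}^2\frac{(1+d(X))1_{\{Y_j=Y\}}-(1+d(Y))1_{\{X_j=X\}}}{2+d(X)+d(Y)}=\mathbb E\Big(\frac{\nu_X(\{Y\})-\nu_Y(\{X\})}{2+d(X)+d(Y)}\Big)^2.$$

For $A_N$ the corresponding quantity is zero, because $a_{ij}=a_{ji}$. Apply Lemma 9, with constant input laws, to the left side. The quantity is then zero for $A$ too.

So for almost every $x$, each atom $y$ of $\nu_x$ satisfies $\nu_x(\{y\})=\nu_y(\{x\})=a(x,y)$. ∎

## 6. Proof of Theorem 1

### Reduction and part (a)

A solution of (2) for $A_N$ also solves (2) for the trimmed network $\tilde A_N$, with modified inputs. The mean $\varrho$-distance between the original and modified inputs is at most

$$\frac{|Z_N|}N+\frac{LT}N\sum_{i\notin Z_N,\,j\in Z_N}a_{ij}=o(1).$$

By Lemma 5(a), the solutions for $A_N$ and $\tilde A_N$ with the same inputs are at mean distance $o(1)$, uniformly over all inputs. We may therefore assume that the degrees are uniformly integrable. Part (a) follows from Lemmas 4, 7 and 10.

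### Part (b)

We approximate each Picard iterate by sampling neighbours. Run the tree walk on the $M$-ary tree of depth $k$, writing $v1,\dots,vM$ for the children of $v$. Given the walk, sample the inputs on the countable set $\bigcup_v[X_v]$. In particular, equal positions receive the same input.

Set $U_v^0=\xi_{X_v}$. Whenever $v$ has depth at most $k-r-1$, define

$$U_v^{r+1}(t)=\xi_{X_v}(t)+\int_0^t\Big[\frac{1+d(X_v)}M\sum_{j=1}^MK(U_v^r,U_{vj}^r)-K(U_v^r,U_v^r)\Big]ds.$$

The last term compensates for the mass $\delta_x$ in $P$. The path $U_o^k$ is a fixed continuous function of $(d(X_v),\xi_{X_v})_v$. Define $U_o^{N,k}$ by the same function of the finite walk.

Let $\varepsilon_r(x)=\mathbb E_x\varrho(U_o^r,u_x^r)$, where $u^r$ is the Picard iterate of (H). We claim that

$$\varepsilon_{r+1}\le LT\big[(3+d)\varepsilon_r+(1+d)P\varepsilon_r+(1+d)M^{-1/2}\big].\tag{15}$$

Let $Y_1,\dots,Y_M$ be the positions of the children of the root. Replacing $U_o^r$ and $U_{oj}^r$ by $u_x^r$ and $u_{Y_j}^r$ costs the first two terms in (15).

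Now condition on the inputs in $[x]$. By Lemma 10, the children drawn from $\nu_x^c$ almost surely lie in distinct components, all different from $[x]$. The other children lie in $[x]$. Thus the variables $K(u_x^r(s),u_{Y_j}^r(s))$ are conditionally i.i.d. Their conditional mean, multiplied by $1+d(x)$, equals $K(u_x^r(s),u_x^r(s))$ plus the drift in (H) evaluated on $u^r$. Their average differs from that mean by at most $LM^{-1/2}$ in $L^1$. This proves (15).

Put $\bar\varepsilon_r=\int\varepsilon_r\,dm$. Invariance of $(1+d)m$ and (6) give

$$\bar\varepsilon_0=0,\qquad\bar\varepsilon_{r+1}\le LT\big[4\bar\varepsilon_r+2\Theta(\bar\varepsilon_r)+(1+\Theta(1))M^{-1/2}\big].$$

The errors $\bar\varepsilon_r^N$ of the finite system obey the same recursion with $\Theta_N$. In that case one simply conditions on all the inputs. Hence, for fixed $k$,

$$\lim_{M\to\infty}\big(\bar\varepsilon_k+\limsup_N\bar\varepsilon_k^N\big)=0.\tag{16}$$

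Fix $k$ and $M$, and couple the walks by Lemma 9. When their coincidence patterns agree, couple the inputs at corresponding positions optimally, and independently for distinct positions. Otherwise sample the two sets of inputs independently.

The arguments of $U_o^{N,k}$ and $U_o^k$ are then at distance $o(1)$ in probability. Those of $U_o^k$ have a fixed law. Continuity gives $\mathbb E\varrho(U_o^{N,k},U_o^k)\to0$.

Writing a superscript $N$ for the finite system, the left side of (3) is at most

$$\mathbf e_T(u^N,u^{N,k})+\bar\varepsilon_k^N+\mathbb E\varrho(U_o^{N,k},U_o^k)+\bar\varepsilon_k+\mathbf e_T(u^k,u).$$

Let $N\to\infty$, then $M\to\infty$, then $k\to\infty$. By (16) and Lemmas 4 and 5(b), this proves (3).

Statement (4) follows from (3) and Lemma 5(c). Almost sure weak convergence follows by using a countable convergence-determining family of Lipschitz functions.

### Part (c)

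If $A$ is diffuse, then $a(x,\cdot)=0$ for almost every $x$, so (H) is (V).

Suppose $A$ is not diffuse. By Lemma 10, $\alpha(x)=\sum_ya(x,y)$ is positive on a set of positive measure. Let $I=(-\pi/8,\pi/8)$. Choose a smooth $\pi$-periodic initial density that is positive exactly on $I\cup(I+\pi)$, and take $D=\cos$. The initial mean field vanishes, so the solution of (1) is stationary.

In (H), the inputs are constant paths and $|u_y(t)-\xi_y|\le d(y)t$. With $V_x=\sum_ya(x,y)\cos(\xi_y-\xi_x)$, we get the deterministic bound

$$|u_x(t)-\xi_x-tV_x|\le t\int 2\wedge\big((d(x)+d(y))t\big)\,\nu_x(dy)=o(t).$$

Fix $x$ with $\alpha(x)>0$, and a finite set $F\ni x$ carrying at least nine tenths of $\alpha(x)$. If $\xi_y\in I$ for all $y\in F$, then

$$V_x\ge\big(\tfrac9{10}\cos\tfrac\pi4-\tfrac1{10}\big)\alpha(x)>\alpha(x)/2.$$

Suppose also that $\xi_x>\pi/8-\alpha(x)t/4$. For small $t$ we then have $u_x(t)\in(\pi/8,5\pi/8)$. These conditions hold together with positive probability.

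So, for all small $t>0$, the true limiting phase distribution charges $(\pi/8,5\pi/8)$. The solution of (1) does not. ∎

## 7. Proof of Theorem 3

### The kernel

Set $s_0=1$. Let $s_{k+1}$ be the largest power of $1/2$ with $\Theta(s_{k+1})\le\Theta(s_k)/4$. Write $\theta_k=\Theta(s_k)$. Concavity gives $\theta_k/8\le\theta_{k+1}\le\theta_k/4$. Put

$$B_k=(s_{k+1},s_k],\qquad v_k=\int_{B_k}d\in[\tfrac34\theta_k,\theta_k],\qquad b_k=v_k/|B_k|.$$

By monotonicity, $d\ge b_{k-1}$ on $B_k$ for $k\ge1$. Since (O) fails,

$$\sum_k\frac1{b_k}\le\frac43\sum_k\frac{|B_k|}{\theta_k}\le\frac43\int_0^1\frac{ds}{\Theta(s)}<\infty.$$

Define a symmetric tridiagonal array by $w_{k,k+1}=w_{k+1,k}=\theta_{k+1}/2$ and $\sum_lw_{kl}=v_k$. The off-diagonal entries of row $k$ sum to at most $5\theta_k/8$, so $w_{kk}\ge0$. Set

$$W(x,y)=\frac{w_{kl}}{v_kv_l}\,d(x)d(y)\qquad(x\in B_k,\ y\in B_l).$$

The degree function of $W$ is $d$. Moreover,

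$$\int_{B_{k+1}}W(x,y)\,dy\ge\frac{d(x)}{16}\ge\gamma_k:=\frac{b_{k-1}}{16}\qquad(x\in B_k,\ k\ge1).\tag{17}$$

The times $t_k=\sum_{l\ge k}1/\gamma_l$ tend to zero. Let $A$ be the operator with kernel $W$.

### Part (a)

Constant paths with uniform phases solve (V). To find another solution, consider the monotone map

$$\mathcal Gr(t,x)=\tanh\Big(\frac12\int_0^t(Ar)(s,x)\,ds\Big)$$

on functions with values in $[0,1]$.

Let $\underline r(t,x)=1/2$ if $x\in B_k$ for some $k\ge1$ and $t\ge4t_k$. Let $\underline r=0$ otherwise. By (17) and $\tanh1>1/2$, we have $\mathcal G\underline r\ge\underline r$. Hence the iterates $\mathcal G^n1$ decrease to a fixed point $r\ge\underline r$.

Now solve $\dot u_x=-(Ar)(t,x)\sin u_x$ with uniform initial phase. With $R=\int_0^t(Ar)(s,x)\,ds$,

$$\tan(u_x(t)/2)=e^{-R}\tan(u_x(0)/2).$$

This variable is Cauchy with scale $e^{-R}$, so $\mathbb Ee^{\mathrm iu_x(t)}=\tanh(R/2)=r(t,x)$. The drift in (V) is therefore $-(Ar)\sin u_x$, and $u$ solves (V). Since $r\ne0$, this is a second solution.

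### Part (b)

**Step 1: the networks.** For $n\to\infty$, put $J=1/s_n$ and divide $(0,1]$ into equal intervals $I_1,\dots,I_J$. Then $B_n\subset I_1$, and each $B_k$ with $k<n$ is a union of these intervals.

Let $\beta=J\Theta(1/J)$, so that $\beta=O(J)$. Since $\Theta(s)\le\beta s$ for $s\ge1/J$,

$$\frac{\log J}{2\beta}\le\int_{1/J}^{1/\sqrt J}\frac{ds}{\Theta(s)}\to0.$$

We can therefore choose $N=JM$ with

$$\log J\ll\log N\ll\beta.\tag{18}$$

In particular, both $J$ and $\beta$ are $N^{o(1)}$.

Define the $J\times J$ matrix $C$ by

$$c_{pq}=J\int_{I_p\times I_q}W+J^{-2}+4\beta\,1_{\{p=q=1\}}.$$

Assign $M$ oscillators to each interval, and set $a_{ij}=c_{pq}/M$ for $i$ in group $p$ and $j$ in group $q$. Then $\max a_{ij}\le N^{-1+o(1)}$. The degree in group $p$ is at most $1+5J\int_{I_p}d$. Jensen's inequality gives the stated bound for $\Psi$.

The step kernel $W_N=Na_{ij}$ differs from the grid average of $W$ by $1/J+4\Theta(1/J)$ in $L^1$. Hence $W_N\to W$ in $L^1$, and the profiles of $W_N$ converge to those of $W$.

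The profiles of $A_N$ are contained in those of $W_N$. Conversely, the law of any $f:I_p\to[-1,1]^k$ can be approximated by an empirical measure of $M$ points, with a Wasserstein error that tends to zero uniformly. The image of $f$ under $W_N$ is constant on each interval and depends only on the interval averages of $f$. So this approximation changes the image by $o(1)$ in $L^1$. Thus $A_N\to A$ in the action sense.

**Step 2: equations for the order parameters.** Let $z_p$ and $y_p$ be the averages of $e^{\mathrm iu_j}$ and $e^{2\mathrm iu_j}$ over group $p$. Put $H=Cz$. Each $\zeta=e^{\mathrm iu_j}$ in group $p$ satisfies $\dot\zeta=\frac12(H_p-\bar H_p\zeta^2)$. Hence

$$\dot z_p=\tfrac12(H_p-\bar H_py_p).\tag{19}$$

The flow of the equation for $\zeta$ consists of Möbius automorphisms $g$ of the unit disc; see [MMS]. The averages of $g$ and $g^2$ over the circle are $g(0)$ and $g(0)^2$. Their total variations on the circle are $2\pi$ and $4\pi$, whatever $g$ is.

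Let $\Delta$ be the largest Kolmogorov distance between the initial empirical phase distribution of a group and the uniform law. Integration by parts gives, with absolute constants,

$$y_p(t)=z_p(t)^2+O(\Delta)\quad\text{for all }t,\qquad z_p(0)=O(\Delta).\tag{20}$$

By the Dvoretzky–Kiefer–Wolfowitz inequality and a union bound,

$$\Delta\le M^{-1/2}\log N=N^{-1/2+o(1)}$$

with probability tending to one. We work on this event.

**Step 3: the groups acquire a common direction.** Let $2\Lambda$ be the Perron eigenvalue of $C$, and let $\phi$ be its positive eigenvector of Euclidean norm 1. Then

$$4\beta\le2\Lambda=\|C\|\le5\beta+1,\qquad\phi_p\ge\frac1{2\Lambda J^2}=N^{-o(1)}.$$

Removing the rank-one term $4\beta1_{\{p=q=1\}}$ leaves row sums at most $\beta+1$. By interlacing, all other eigenvalues of $C$ are at most $\beta+1\le\Lambda$.

Set $\tau=\log N/(8\Lambda)$, which tends to zero by (18). Equation (19) gives $\|\dot z\|\le2\Lambda\|z\|$. So on $[0,\tau]$,

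$$\|z\|\le N^{1/4}\|z(0)\|\le N^{-1/4+o(1)}.$$

By (20), $|y_p|\le N^{-1/2+o(1)}$ on this interval. The nonlinear term in (19) therefore has norm at most $N^{-3/4+o(1)}$. Duhamel's formula and the spectral gap yield

$$z(\tau)=e^{\tau C/2}z(0)+O(N^{-5/8+o(1)})=N^{1/8}\eta\,\phi+O(N^{-7/16+o(1)}),$$

where $\eta=\sum_p\phi_pz_p(0)$.

By Lindeberg's theorem, $\sqrt M\eta$ converges to a standard complex Gaussian. Hence $|\eta|\ge M^{-1/2}/\log N$ with probability tending to one. On this event, every coordinate of the main term has modulus at least $N^{-3/8-o(1)}$, and so dominates the error.

Write $z_p=r_pe^{\mathrm i(\psi_p+\arg\eta)}$. We have shown that

$$\min_pr_p(\tau)>N^{-2/5},\qquad\max_p|\psi_p(\tau)|=o(1).\tag{21}$$

**Step 4: the direction persists.** Put

$$h_p=\sum_qc_{pq}r_q,\qquad G_p=\sum_qc_{pq}r_qe^{\mathrm i(\psi_q-\psi_p)}.$$

Equations (19) and (20) become

$$\dot r_p=\frac{1-r_p^2}2\operatorname{Re}G_p+O(\Delta h_p),\qquad r_p\dot\psi_p=\frac{1+r_p^2}2\operatorname{Im}G_p+O(\Delta h_p).$$

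As long as all $|\psi_p|\le\pi/6$, we have $\operatorname{Re}G_p\ge h_p/2$. For large $N$ this gives

$$\dot r_p\ge h_p/10\qquad\text{whenever }r_p\le3/4.\tag{22}$$

So $r_p$ stays above $N^{-2/5}$, and stays at least $1/2$ once it reaches that value.

At an index where $\psi_p$ is largest, $\operatorname{Im}G_p\le0$. Hence $\max_p\psi_p$ increases at rate at most

$$O(\Delta\beta N^{2/5})\le N^{-1/10+o(1)}.$$

The same bound applies to $-\min_p\psi_p$. By (21) and continuity, all $|\psi_p|$ stay below $\pi/6$ on $[\tau,T]$, for any fixed $T$ and large $N$. Thus (22) holds throughout that interval.

**Step 5: synchronisation spreads.** In the first group $h_1\ge4\beta r_1$. By (21) and (22), $r_1\ge1/2$ from the time

$$\tau'=\tau+\frac{\log N}\beta=o(1)$$

onwards. Viewing $r$ as a step function, we then have $r\ge1/2$ on $B_n$.

Let $1\le k<n$, and suppose $r\ge1/2$ on $B_{k+1}$ from some time onwards. By (17), $h_p\ge\gamma_k/2$ for every $I_p\subset B_k$. By (22), $r\ge1/2$ on $B_k$ at most $10/\gamma_k$ later. Downward induction shows that $r\ge1/2$ on $B_k$ from time $\tau'+10t_k$ onwards.

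Given $t>0$, take $T\ge t$ and fix $k\ge1$ with $10t_k<t$. With probability tending to one,

$$\Big|\frac1N\sum_je^{\mathrm iu_j(t)}\Big|\ge\frac1J\sum_pr_p\cos\psi_p\ge\frac{|B_k|}4.$$

This is the required bound.

Finally, the law of the system is invariant under a common rotation of all phases. A deterministic subsequential limit of the empirical phase distribution would therefore be uniform. Its first Fourier coefficient would vanish, contradicting the last inequality. ∎
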